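\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\eqd}{=_{\mathcal{D}}}
\newcommand{\odap}{\mathord{<}\omega}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\rng}{rng}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The jump measure of a combinatorial Markov process]
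{A short proof of the L\'evy--It\^o--Khintchine representation for combinatorial Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crane and Towsner showed that an exchangeable Feller process on a Fra\"iss\'e space with disjoint amalgamation of all orders is driven by a Poisson point process of locally acting functions, whose intensity splits into components indexed by integer partitions.
We give a short, self-contained proof.
Its main step extends all structures on a finite set, simultaneously and coherently, over one infinite set of extra points.
An $L^2$ comparison then couples the transitions out of all states.
No representation theorem of Aldous--Hoover type is used.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The jumps of an exchangeable process can often be sorted by the number of elements they single out.
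In an exchangeable coalescent, either two particular blocks merge, as in Kingman's process \cite{Kingman}, or a positive fraction of the blocks take part \cite{Schweinsberg}.
In a homogeneous fragmentation, either one element is eroded or a whole block is dislocated \cite{Bertoin}.
An exchangeable Feller process on graphs changes at one edge, at one vertex, or globally \cite{CraneGraphs}, and combinatorial L\'evy processes have a similar description \cite{CraneLevy}.

The main result of Crane and Towsner \cite[Theorem 8.10]{CT} gives such a classification on every Fra\"iss\'e space with the {\em $\odap$-disjoint amalgamation property} ($\odap$-DAP).
Its difficulty lies in a passage from distributions to functions.
The Feller property implies that the {\em law} of the future on a finite set $S$ is determined by the present state on $S$.
The theorem needs random {\em functions}, defined on all states at once, whose output on $S$ is determined by their input on $S$.

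In \cite{CT} these functions come from the representation of relatively exchangeable structures due to Crane and Towsner \cite{CTrel} and, independently, Ackerman \cite{Ackerman}.
That representation is proved by putting an exchangeable measure on the Fra\"iss\'e limit, applying the Aldous--Hoover theorem to the input and output jointly, and normalizing the result by measure-preserving transformations.
(Braunfeld, Jahel and Marimon \cite{BJM} recover some of its consequences by finite combinatorics.)
The jump measure is then decomposed in \cite{CT} through reverse martingales and an analysis of limiting densities.

We prove the theorem without any of this.
The one ingredient that seems to be new is Lemma \ref{lemma:lift}, a combinatorial construction that lets us sample the transitions out of all states from the same random variables.
We work on a finite set and impose symmetry only afterward, by averaging, so asymmetric relations need no separate treatment.
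The decomposition follows from a deterministic observation, Lemma \ref{lemma:core}.

The other ingredients are borrowed.
Reserving infinitely many indices, proving conditional independence over them, and coding by uniform variables is the plan of the classical probabilistic proofs of the Aldous--Hoover theorem; see \cite{Aldous,Austin} and \cite[Chapter 7]{KallenbergSym}.
Our $L^2$ comparison is a version of the contraction argument in \cite[Lemma 1.3]{KallenbergSym}, and the embedding property it uses is a form of finite satisfiability from model theory.
Lemma \ref{lemma:amalgam} is standard \cite[Section 3.1]{Kruckman}.
Lemma \ref{lemma:projective}, the small time limit, and the choice of the components as restrictions of the jump measure are adapted from \cite{CT}.
All of these steps are proved below.

\subsection{Outline}
Section \ref{section:preliminaries} fixes the setting and Section \ref{section:summary} states the theorem.
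Section \ref{section:Fraisse} draws three consequences of amalgamation, and Section \ref{section:coupling} turns them into a coupling.
We construct the jump measure in Section \ref{section:continuous} and decompose it in Section \ref{section:Levy-Ito}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Combinatorial structures}
Fix relation symbols $R_1,\ldots,R_r$ with positive arities $\ar(R_j)$, the largest being $m^*$, and put $[n]:=\{1,\ldots,n\}$.
For a structure $\fM$ on $V$, let $R_j^{\fM}(\vec x)\in\{0,1\}$ be the truth value of $R_j$ at $\vec x$.
An injection $\phi:U\to V$ gives a structure $\fM^{\phi}$ on $U$ by $R_j^{\fM^{\phi}}(\vec x):=R_j^{\fM}(\phi\vec x)$, and is called an {\em embedding} of $\fM^{\phi}$ into $\fM$.
When $\phi$ is an inclusion we write $\fM|_U$.

Let $K$ be a nonempty class of finite structures closed under isomorphisms and substructures.
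For $V\subseteq\Nb$, let $\X_V$ consist of the structures on $V$ whose finite restrictions all lie in $K$.
It is compact in the product topology, and finite when $V$ is finite.

\begin{definition}[$\odap$-DAP]
We call $\X_{\Nb}$ a {\em Fra\"iss\'e space with $\odap$-DAP} if, for every finite nonempty $S\subset\Nb$, any structures $\fS_i\in\X_{S\setminus\{i\}}$, $i\in S$, that agree on overlaps have a common extension in $\X_S$.
\end{definition}

These are the state spaces of \cite[Theorem 8.10]{CT}, which are also treated there as compact.
We fix one from now on.

\subsection{Combinatorial Markov processes}
Let $\mathbf{X}$ be a time homogeneous Markov process on $\X_{\Nb}$, defined for every initial state, and let $P_t(\fM)$ be its law at time $t\geq0$ when started at $\fM$.
It is {\em exchangeable} if $\fY\sim P_t(\fM)$ implies $\fY^{\sigma}\sim P_t(\fM^{\sigma})$ for all permutations $\sigma$ of $\Nb$.
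It is {\em Feller} if, for each continuous $g$, the integral $\int g\,dP_t(\fM)$ is continuous in $\fM$ and tends to $g(\fM)$ as $t\downarrow0$.
For processes, $\eqd$ means equality of finite-dimensional distributions from every initial state.

\subsection{Conjugation invariant functions}\label{section:local}
Call $F:\X_V\to\X_V$ {\em local} if, for each finite $S\subseteq V$, there is a function $F^S$ with $F(\fM)|_S=F^S(\fM|_S)$ for all $\fM$.
Let $\C_V$ be the set of local functions.
Permutations of $V$ act on $\C_V$, and hence on its measures, by conjugation:
\[(\sigma\cdot F)(\fM):=F(\fM^{\sigma})^{\sigma^{-1}}.\]
In \cite{CT}, a function on $\X_{\Nb}$ is {\em Lipschitz} if $F^{[n]}$ exists for all $n$, and {\em conjugation invariant} if all its conjugates are Lipschitz.
Every finite set is a permuted copy of some $[n]$, so conjugation invariant means local.

The space $\C_{\Nb}$ is the inverse limit of the finite sets $\C_{[n]}$.
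A Borel measure $\Lambda$ on it is {\em exchangeable} if $\sigma\cdot\Lambda=\Lambda$ for all $\sigma$, and is a {\em jump measure} if
\[\Lambda(\{\id\})=0\quad\text{and}\quad\Lambda(\{F:F^{[n]}\neq\id\})<\infty\quad\text{for all }n.\]
The cylinders $\langle G\rangle:=\{F:F^{[n]}=G\}$, for $n\geq1$ and $G\in\C_{[n]}\setminus\{\id\}$, are pairwise nested or disjoint, cover $\C_{\Nb}\setminus\{\id\}$, and generate its Borel sets.
Their masses therefore determine a jump measure.
Also, $(\sigma\cdot F)^{[n]}$ depends on $\sigma$ only through $\sigma^{-1}(1),\ldots,\sigma^{-1}(n)$.
Thus, to show that a jump measure is invariant under all permutations fixing a given finite set pointwise, it suffices to check the {\em finitary} ones, which move finitely many points.

A jump measure $\Lambda$ defines the {\em standard process} $\mathbf{X}^*_{\Lambda}$.
Take a Poisson point process with intensity $dt\otimes\Lambda$ and, at each atom $(t,F)$, apply $F^{[n]}$ to the current state on $[n]$.
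For each $n$ only finitely many atoms act nontrivially in bounded time, and the resulting chains are compatible as $n$ varies.

\subsection{Notation}\label{section:notation}
For a tuple $\vec x$, let $x$ be its multiset of entries.
The size $|s|$, inclusion, and intersection of multisets take multiplicities into account, and $\rng s$ is the underlying set.
Say that $\vec x\in\Nb^{\ar(R_j)}$ is {\em $j$-active} for $F\in\C_{\Nb}$ if $R_j^{F(\fM)}(\vec x)\neq R_j^{\fM}(\vec x)$ for some $\fM$, and {\em active} if it is $j$-active for some $j$.
Put
\begin{multline}\label{eq:L}
L_j^d(s,F):=\limsup_{n\to\infty}n^{-d}\,\#\{\vec x\in[n]^{\ar(R_j)}:\\
\vec x\text{ is $j$-active},\ s\subseteq x,\ |\rng x\setminus\rng s|=d\},
\end{multline}
where $1\leq d\leq\ar(R_j)-|s|$ if $|s|<\ar(R_j)$, and $d=0$ if $|s|=\ar(R_j)$.
For $F\neq\id$, let
\[\Delta_F:=\bigcap\{s:L_j^d(s,F)>0\text{ for some }j,d\}.\]
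This is the definition in \cite[Section 8.1]{CT}, where $d$ is written $\ar(R_j)-|s|-i$ and the case $|s|=\ar(R_j)$ is set out in an accompanying note.

For an integer partition $\alpha=(\alpha_1\geq\alpha_2\geq\cdots)\vdash k$, let $s_{\alpha}$ be the multiset in which $i$ has multiplicity $\alpha_i$.
A multiset $s$ has {\em type $\alpha$} if $s=\phi_s s_{\alpha}$ for some permutation $\phi_s$.
Fix any such $\phi_s$ for each $s$, and for a measure $\Lambda_{\alpha}$ put
\[\Lambda_{\alpha}^*:=\sum_{s\text{ of type }\alpha}\phi_s\cdot\Lambda_{\alpha}.\]

\section{Summary of the main theorem}\label{section:summary}

\begin{theorem}[Crane \& Towsner \cite{CT}, Theorem 8.10]\label{thm:main}
Suppose $\mathbf{X}$ is an exchangeable Feller process in continuous time on a Fra\"iss\'e space with $\odap$-DAP.
\begin{enumerate}
\item There is an exchangeable jump measure $\Lambda$ on the conjugation invariant functions such that $\mathbf{X}\eqd\mathbf{X}^*_{\Lambda}$.
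\item Every such $\Lambda$ can be written in exactly one way as
\begin{equation}\label{eq:decomp}
\Lambda=\Lambda_{\emptyset}^*+\sum_{k=1}^{m^*}\sum_{\alpha\vdash k}\Lambda_{\alpha}^*,
\end{equation}
with jump measures $\Lambda_{\emptyset}^*$ and $\Lambda_{\alpha}$ satisfying the following.
\begin{itemize}
\item[(a)] $\Lambda_{\emptyset}^*$ is exchangeable and is carried by $\{F:\Delta_F=\emptyset\}$.
\item[(b)] $\Lambda_{\alpha}$ is invariant under the permutations fixing $s_{\alpha}$ pointwise.
Moreover, $\Lambda_{\alpha}$-almost every $F$ has $\Delta_F=s_{\alpha}$ and satisfies $R_j^{F(\fM)}(\vec x)=R_j^{\fM}(\vec x)$ for all $j$, all $\fM$, and all $\vec x$ with $s_{\alpha}\not\subseteq x$.
\end{itemize}
\end{enumerate}
\end{theorem}

In what follows $\mathbf{X}$ is as in the theorem.

\section{Fra\"iss\'e spaces}\label{section:Fraisse}

\subsection{Amalgamation and the projective property}

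\begin{lemma}\label{lemma:amalgam}
Let $V_i\subseteq V\subseteq\Nb$.
Any structures $\fM_i\in\X_{V_i}$ that agree on overlaps have a common extension in $\X_V$.
\end{lemma}

\begin{proof}
Define the extension on the finite sets $T\subseteq V$ by induction on $|T|$.
If $T$ lies in some $V_i$, use $\fM_i|_T$.
Otherwise, use $\odap$-DAP to extend the structures already chosen on the proper subsets of $T$.
\end{proof}

In particular, every member of $\X_V$ is the restriction of some $\fM\in\X_{\Nb}$.

\begin{lemma}\label{lemma:projective}
Let $\fY\sim P_t(\fM)$ and $V\subseteq\Nb$.
The law of $\fY|_V$ depends on $\fM$ only through $\fM|_V$; we denote it by $P_t(\fM|_V)$.
Moreover, $\fY^{\phi}\sim P_t(\fM^{\phi})$ for every injection $\phi$ of a finite subset of $\Nb$ into $\Nb$.
\end{lemma}

\begin{proof}
We may assume that $V$ is finite.
For $\fS\in\X_V$, the function $p(\fM):=P_t(\fM)(\{\fY:\fY|_V=\fS\})$ is continuous, and it is invariant under permutations fixing $V$ pointwise.
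Suppose $\fM|_V=\fM'|_V$.
For $[k]\supseteq V$, choose such a permutation $\sigma_k$ with $\sigma_k[k]\cap[k]=V$.
Lemma \ref{lemma:amalgam} gives $\fN_k\in\X_{\Nb}$ with $\fN_k|_{[k]}=\fM|_{[k]}$ and $\fN_k^{\sigma_k}|_{[k]}=\fM'|_{[k]}$.
Hence
\[p(\fM)=\lim_k p(\fN_k)=\lim_k p(\fN_k^{\sigma_k})=p(\fM').\]
For the last assertion, extend $\phi$ to a permutation and use exchangeability.
\end{proof}

\subsection{Coherent extensions}
Until the end of Section \ref{section:coupling}, fix $n$ and put $B:=\Nb\setminus[n]$.
The letters $S,T,U,W$ denote subsets of $[n]$, possibly empty.

\begin{lemma}\label{lemma:lift}
There are extensions $\fT^+\in\X_{B\cup T}$ of the structures $\fT\in\X_T$, for all $T\subseteq[n]$, with the following properties.
\begin{itemize}
\item[(i)] $\fT^+$ extends $(\fT|_U)^+$ whenever $U\subseteq T$.
\item[(ii)] For all $\fA\in\X_{[n]}$, all $S\subseteq[n]$, and all finite $D\subset B$, some embedding of $\fA^+|_{D\cup[n]}$ into $\fA^+$ fixes $D\cup S$ pointwise and maps $[n]\setminus S$ into $B$.
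\end{itemize}
\end{lemma}

\begin{proof}
We add the points of $B$ in finite batches.
Suppose that extensions $\fT^+\in\X_{D\cup T}$ satisfying (i) have been built over a finite $D\subset B$; initially $D=\emptyset$ and $\fT^+=\fT$.
Given a pair $(\fA,S)$, let $C$ consist of the first $n-|S|$ points of $B\setminus D$.
Choose a bijection $\phi:D\cup[n]\to D\cup C\cup S$ fixing $D\cup S$ pointwise, and define $\fB$ by $\fB^{\phi}=\fA^+$.

By induction on $|T|$, we choose $\fT'\in\X_{D\cup C\cup T}$ extending $\fT^+$ and all $(\fT|_U)'$ with $U\subsetneq T$.
If $T\subseteq S$ and $\fT=\fA|_T$, take $\fT':=\fB|_{D\cup C\cup T}$.
In all other cases use Lemma \ref{lemma:amalgam}.
It applies because $(\fT|_U)'$ and $(\fT|_W)'$ both restrict to $(\fT|_{U\cap W})'$ on their overlap, while $(\fT|_U)'$ and $\fT^+$ both restrict to $(\fT|_U)^+$ on theirs.

The new family satisfies (i) over $D\cup C$.
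Also $\phi$ embeds $\fA^+$ into $\fA'$, since $\fA'$ extends $(\fA|_S)'=\fB$.
Repeat this step, treating each of the finitely many pairs $(\fA,S)$ infinitely often, and take unions.
The batches exhaust $B$, and (ii) holds because each pair is treated again after any given finite subset of $B$ has been added.
\end{proof}

\section{Coupling the transitions}\label{section:coupling}

Fix $t>0$ and extensions as in Lemma \ref{lemma:lift}.
Property (ii) will give conditional independence, and property (i) will make the resulting conditional laws local.

\begin{lemma}\label{lemma:independence}
Let $\fA\in\X_{[n]}$, $\fY\sim P_t(\fA^+)$, and $\fY_T:=\fY|_{B\cup T}$.
For every $S\subseteq[n]$, $\fY_S$ is conditionally independent of $(\fY_T)_{T\not\supseteq S}$ given $(\fY_T)_{T\subsetneq S}$.
\end{lemma}

\begin{proof}
Put $D_k:=B\cap[k]$ and consider the $\sigma$-fields
\[\mathcal{H}:=\sigma(\fY_T:T\subsetneq S),\quad
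\mathcal{G}:=\sigma(\fY_T:T\not\supseteq S),\quad
\mathcal{G}_k:=\sigma(\fY|_{D_k\cup T}:T\not\supseteq S).\]
Then $\mathcal{H}\subseteq\mathcal{G}$ and $\mathcal{G}_k\uparrow\mathcal{G}$.
Let $f$ be a real function of $\fY|_{D_l\cup S}$ for some $l$.
For $k\geq l$, write $\mathbb{E}(f\mid\mathcal{G}_k)=g((\fY|_{D_k\cup T})_{T\not\supseteq S})$.
Take $\phi$ from Lemma \ref{lemma:lift}(ii) with $D=D_k$, and put
\[g':=g((\fY^{\phi}|_{D_k\cup T})_{T\not\supseteq S}).\]
If $T\not\supseteq S$, then $\phi$ maps $D_k\cup T$ into $B\cup(T\cap S)$ and $T\cap S\subsetneq S$, so $g'$ is $\mathcal{H}$-measurable.
By Lemma \ref{lemma:projective}, $\fY^{\phi}\eqd\fY|_{D_k\cup[n]}$, and these two structures agree on $D_k\cup S$.
Hence $(f,g')\eqd(f,\mathbb{E}(f\mid\mathcal{G}_k))$, and
\[\|f-\mathbb{E}(f\mid\mathcal{H})\|_2\leq\|f-g'\|_2=\|f-\mathbb{E}(f\mid\mathcal{G}_k)\|_2\longrightarrow\|f-\mathbb{E}(f\mid\mathcal{G})\|_2\]
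as $k\to\infty$.
Since $\mathcal{H}\subseteq\mathcal{G}$, Pythagoras' theorem gives $\mathbb{E}(f\mid\mathcal{G})=\mathbb{E}(f\mid\mathcal{H})$.
A monotone class argument extends this to all bounded measurable functions of $\fY_S$.
\end{proof}

We use the transfer theorem \cite[Theorem 6.10]{KallenbergFound} in the following form.
If $\eta,\zeta$ are random elements of standard Borel spaces, there is a Borel function $h$ such that $(\eta,h(\eta,\xi))\eqd(\eta,\zeta)$ whenever $\xi$ is Uniform$[0,1]$ and independent of $\eta$.

\begin{theorem}\label{thm:coupling}
There is a random $F\in\C_{[n]}$, with law invariant under the permutations of $[n]$, such that $F(\fA)\sim P_t(\fA)$ for all $\fA\in\X_{[n]}$.
\end{theorem}

\begin{proof}
For $S\subseteq[n]$ and $\fS\in\X_S$, let $h_{\fS}$ be given by the transfer theorem for $\zeta\sim P_t(\fS^+)$ and $\eta=(\zeta|_{B\cup T})_{T\subsetneq S}$.
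With independent Uniform$[0,1]$ variables $(\xi_S)_{S\subseteq[n]}$, define by induction on $|S|$
\[\fZ_{\fS}:=h_{\fS}\bigl((\fZ_{\fS|_T})_{T\subsetneq S},\,\xi_S\bigr)\in\X_{B\cup S}.\]
Fix $\fA$ and let $\fY$ be as in Lemma \ref{lemma:independence}.
We claim that
\begin{equation}\label{eq:joint}
(\fZ_{\fA|_S})_{S\subseteq[n]}\eqd(\fY_S)_{S\subseteq[n]}.
\end{equation}
List the subsets of $[n]$ in order of size, so that the predecessors of $S$ include all its proper subsets and none of its supersets.
By Lemma \ref{lemma:independence}, the law of $\fY_S$ given the preceding terms is its law given $(\fY_T)_{T\subsetneq S}$.
By Lemmas \ref{lemma:projective} and \ref{lemma:lift}(i), $\fY_S\sim P_t((\fA|_S)^+)$, so this conditional law is the one sampled by $h_{\fA|_S}$.
Induction along the list proves \eqref{eq:joint}.

Put $F(\fA):=\fZ_{\fA}|_{[n]}$.
By \eqref{eq:joint}, $F(\fA)\sim P_t(\fA^+|_{[n]})=P_t(\fA)$.
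Also by \eqref{eq:joint}, almost surely $F(\fA)|_S=(\fZ_{\fA|_S})|_S$ for each of the finitely many pairs $(\fA,S)$.
The right side depends on $\fA$ only through $\fA|_S$, so $F$ is almost surely local.
Finally, $(\sigma\cdot F)(\fA)\sim P_t(\fA)$ for each permutation $\sigma$ of $[n]$, by Lemma \ref{lemma:projective}.
We may therefore replace $F$ by $\sigma\cdot F$, with $\sigma$ uniform and independent of $F$.
\end{proof}

\section{Continuous time processes}\label{section:continuous}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lemma:projective}, the restriction of $\mathbf{X}$ to $[m]$ is a Markov chain on the finite set $\X_{[m]}$.
Its transition matrices form a semigroup, continuous at $0$ by the Feller property, so they equal $e^{tQ_m}$ for a rate matrix $Q_m$.

For each $n$, take $F_n\in\C_{[n]}$ from Theorem \ref{thm:coupling} with $t=1/n$.
For fixed $m$ and distinct $\fS,\fS'\in\X_{[m]}$,
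\begin{equation}\label{eq:rates}
n\,\mathbb{P}\{F_n^{[m]}(\fS)=\fS'\}=n\,e^{Q_m/n}(\fS,\fS')\longrightarrow Q_m(\fS,\fS')
\quad\text{as }n\to\infty.
\end{equation}
Each $G\in\C_{[m]}\setminus\{\id\}$ moves some $\fS$, so \eqref{eq:rates} shows that $n\,\mathbb{P}\{F_n^{[m]}=G\}$ is bounded in $n$.
Along a diagonal subsequence these numbers converge, for all $m$ and $G$, to limits $\lambda(G)$.
The limits satisfy
\[\lambda(G)=\sum_{G'\in\C_{[m+1]}:\ G'^{[m]}=G}\lambda(G')
\qquad\text{and}\qquad\lambda(\sigma\cdot G)=\lambda(G)\]
for all permutations $\sigma$ of $[m]$, because these identities hold before passing to the limit.

The cylinders $\langle G\rangle$ with $m\geq1$, $G\in\C_{[m]}\setminus\{\id\}$, and $G^{[m-1]}=\id$ partition $\C_{\Nb}\setminus\{\id\}$.
On each of them, the first identity and Kolmogorov's extension theorem define a finite measure.
The sum of these measures is a jump measure $\Lambda$ with $\Lambda(\langle G\rangle)=\lambda(G)$ for all $G\neq\id$.
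By the second identity, $\Lambda$ is invariant under finitary permutations, and hence exchangeable by Section \ref{section:local}.

The restriction of $\mathbf{X}^*_{\Lambda}$ to $[m]$ jumps from $\fS$ to $\fS'\neq\fS$ at rate $\sum_{G:\,G(\fS)=\fS'}\lambda(G)$, which is $Q_m(\fS,\fS')$ by \eqref{eq:rates}.
As $m$ is arbitrary, $\mathbf{X}\eqd\mathbf{X}^*_{\Lambda}$.
\end{proof}

\section{L\'evy--It\^o--Khintchine structure}\label{section:Levy-Ito}

\begin{lemma}\label{lemma:core}
Let $F\in\C_{\Nb}\setminus\{\id\}$.
Then $\Delta_F\subseteq x$ for every active $\vec x$, and $|\Delta_F|\leq m^*$.
The map $F\mapsto\Delta_F$ is Borel, and $\Delta_{\sigma\cdot F}=\sigma\Delta_F$ for finitary $\sigma$.
\end{lemma}

\begin{proof}
If $\vec x$ is $j$-active, then $\vec x$ itself is counted in $L_j^0(x,F)$.
Thus $L_j^0(x,F)\geq1$ and $\Delta_F\subseteq x$.
Since $F\neq\id$ has an active tuple, $|\Delta_F|\leq m^*$.
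Whether $\vec x$ is $j$-active depends only on $F^{\rng x}$, which gives measurability.
Finally, $\sigma\vec x$ is $j$-active for $\sigma\cdot F$ exactly when $\vec x$ is $j$-active for $F$.
A finitary $\sigma$ preserves $[n]$ for all large $n$, so $L_j^d(\sigma s,\sigma\cdot F)=L_j^d(s,F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\Lambda^{(s)}$ be the restriction of $\Lambda$ to $\{F\neq\id:\Delta_F=s\}$.
These are jump measures, and Lemma \ref{lemma:core} gives
\begin{equation}\label{eq:pieces}
\Lambda=\sum_{|s|\leq m^*}\Lambda^{(s)},\qquad
\sigma\cdot\Lambda^{(s)}=\Lambda^{(\sigma s)}\quad\text{for finitary }\sigma.
\end{equation}
By Section \ref{section:local}, $\Lambda^{(s)}$ is then invariant under all permutations fixing $s$ pointwise.
By Lemma \ref{lemma:core}, if $\Delta_F=s$ then no tuple with $s\not\subseteq x$ is active.
Hence $\Lambda^*_{\emptyset}:=\Lambda^{(\emptyset)}$ and $\Lambda_{\alpha}:=\Lambda^{(s_{\alpha})}$ satisfy (a) and (b).

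For any measure satisfying (b), its image under $\phi_s$ depends only on the values of $\phi_s$ on $s_{\alpha}$, so we may take every $\phi_s$ to be finitary.
Then $\phi_s\cdot\Lambda^{(s_{\alpha})}=\Lambda^{(s)}$, and grouping the sum in \eqref{eq:pieces} by type gives \eqref{eq:decomp}.

Conversely, in any decomposition satisfying (a) and (b), the term $\phi_s\cdot\Lambda_{\alpha}$ is carried by $\{\Delta_F=s\}$.
Restricting \eqref{eq:decomp} to the level sets of $\Delta_F$ forces $\Lambda^*_{\emptyset}=\Lambda^{(\emptyset)}$ and $\phi_s\cdot\Lambda_{\alpha}=\Lambda^{(s)}$, that is, $\Lambda_{\alpha}=\Lambda^{(s_{\alpha})}$.
\end{proof}

\begin{remark}
Example 8.6 of \cite{CT} evaluates \eqref{eq:L} by counting only those tuples in which the elements of $s$ occur with exactly their multiplicities in $s$.
Both proofs in this section apply verbatim to that variant, so the theorem holds under either reading.
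For the variant, $\Delta_F$ is simply the intersection of the multisets of all active tuples.
One inclusion is Lemma \ref{lemma:core}.
For the other, suppose $L_j^d(s,F)>0$.
A fixed $i\notin\rng s$ occurs in only $o(n^d)$ of the counted tuples, so every $i\in\Nb$ has the same multiplicity in some active tuple as it has in $s$.
\end{remark}

\end{document}
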